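\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\def\X{\mathfrak{X}}\def\D{\mathscr{D}_{\X}}\def\M{\mathscr{M}_{\X}}
\def\kk{\mathrm{k}}\def\s{\mathrm{s}}\def\w{\mathrm{w}}\def\h{\mathrm{h}}
\def\m{\operatorname{m}_{\X}}\def\sm{\operatorname{sm}_{\X}}
\def\rk{\operatorname{rk}}\def\Aut{\operatorname{Aut}}
\def\Sym{\operatorname{Sym}}\def\Alt{\operatorname{Alt}}
\def\PSL{\operatorname{PSL}}\def\PGL{\operatorname{PGL}}
\def\bG{\mathbf{G}}\def\bA{\mathbf{A}}\def\bN{\mathbf{N}}
\def\bT{\mathbf{T}}\def\bK{\mathbf{K}}\def\bE{\mathbf{E}}
\def\pl{\preccurlyeq}
\begin{document}

\begin{center}
{\Large\bf How far do composition factors determine the number of classes of relatively maximal subgroups?}
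\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix a class $\X$ of finite groups that is closed under subgroups, quotients and extensions, and let $\kk_\X(G)$ count the conjugacy classes of $\X$-maximal subgroups of $G$. The solution of Wielandt's problems on Sylow-type theorems shows that the composition factors of $G$ decide whether $\kk_\X(G)=1$. We prove that they always determine $\kk_\X(G)$ up to quasi-polynomial bounds: $\log\kk_\X(G)$ and the sum of $\log\kk_\X(S)$ over the composition factors $S$ are bounded by polynomials in each other. The number of classes of $\X$-submaximal subgroups is quasi-polynomially bounded in terms of $\kk_\X(G)$. For a normal subgroup $N$, the ratio $\kk_\X(G)/\kk_\X(G/N)$ is quasi-polynomially bounded in terms of $\kk_\X(N)$, and the difference $\kk_\X(G)-\kk_\X(G/N)$ either vanishes or gives a quasi-polynomial bound for $\kk_\X(G)$ itself. For maximal solvable subgroups, the logarithm of the number of classes is polynomially equivalent to the sum of the ranks of the nonabelian composition factors.
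\end{abstract}

\section{Introduction}

\subsection{Main results}

Groups are finite, apart from the algebraic groups of Section~\ref{upper} and their automorphism groups. Throughout, $\X$ is a \emph{complete} class, that is, a nonempty class closed under subgroups, homomorphic images and extensions. The basic examples are the solvable groups and the $\pi$-groups for a set $\pi$ of primes. We write $\m(G)$ for the set of maximal $\X$-subgroups of $G$, $\kk_\X(G)$ for the number of their conjugacy classes, and $\D$ for the class of groups with $\kk_\X(G)=1$.

Following Wielandt \cite{W2}, a subgroup of $G$ is \emph{$\X$-submaximal} if it equals $H^*\cap G$, where $G$ is subnormal in some group $G^*$ and $H^*\in\m(G^*)$. These subgroups form the set $\sm(G)$, and $\s_\X(G)$ is the number of their conjugacy classes.

We attach two parameters to a nonabelian simple group $S$. Its \emph{rank} $\rk S$ is $n$ for $\Alt_n$, the rank of the ambient algebraic group for a group of Lie type, and $1$ otherwise; in the few ambiguous cases take the least value. Its \emph{$\X$-width} $\w_\X(S)$ is the number of maximal elements in the set of isomorphism types of nonabelian simple $\X$-sections of $S$, ordered by the relation of being a section.

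Logarithms are to base $2$. For quantities with values in $\{0\}\cup[1,\infty)$ we write $f\pl g$ if $f\le Cg^C$ for a constant $C\ge1$ depending only on $\X$, and $f\asymp g$ if $f\pl g\pl f$.

\begin{theorem}\label{main}
Let $\X$ be a complete class. For a group $G$ with composition factors $S_1,\dots,S_l$, listed with multiplicity, put
\[
\lambda(G)=\sum_{i=1}^l\log\kk_\X(S_i),\qquad
\mu(G)=\sum_{i:\ S_i\notin\D}\bigl(\rk S_i+\log(1+\w_\X(S_i))\bigr).
\]
Then
\[
\log\kk_\X(G)\ \asymp\ \log\s_\X(G)\ \asymp\ \lambda(G)\ \asymp\ \mu(G).
\]
\end{theorem}

The simple groups in $\D$ are listed in \cite{GRV}, so $\mu(G)$ can be found without determining any $\X$-maximal subgroups. The second theorem estimates the effect of passing to an arbitrary quotient.

\begin{theorem}\label{red}
For every complete class $\X$ there is a constant $C$ such that the following hold whenever $N\trianglelefteq G$.
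\begin{itemize}
\item[$(i)$] $\kk_\X(G)\le 2^{C(\log\kk_\X(N))^C}\,\kk_\X(G/N)$.
\item[$(ii)$] If $\kk_\X(N)>1$ and $\delta=\kk_\X(G)-\kk_\X(G/N)$, then $\kk_\X(G)\le2^{C(\log(1+\delta))^C}$.
\end{itemize}
\end{theorem}

Both theorems depend on the classification of finite simple groups.

\subsection{Motivation and background}

The problem of finding the $\X$-maximal subgroups of a group goes back to the work of Galois and Jordan on solvable permutation groups. Wielandt \cite{W1,W2} proposed to attack it through the composition factors, and he identified two obstacles. The intersection of an $\X$-maximal subgroup with a normal subgroup need only be $\X$-submaximal. Its image in a quotient can be any $\X$-subgroup at all, as soon as some group lies outside $\D$.

For groups with a single class these obstacles have been overcome.
\begin{itemize}
\item Revin and Vdovin proved that the conjugacy of maximal $\pi$-subgroups is inherited by normal subgroups and extensions, answering a question of Wielandt from 1958; see \cite{VR}.
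\item Guo, Revin and Vdovin \cite{GRV} extended this to all complete classes. They proved Wielandt's conjecture that $\kk_\X(G)=1$ implies $\s_\X(G)=1$, and deduced that $\kk_\X(N)=1$ implies $\kk_\X(G)=\kk_\X(G/N)$.
\item Guo and Revin \cite{GR} proved the converse of the last implication.
\end{itemize}
These results say when the quantities in Theorem~\ref{main} and the difference $\delta$ vanish. Our theorems extend all of them from one class to any number of classes. To our knowledge it was not known, even for maximal solvable subgroups, that $\kk_\X(N)$ and $\s_\X(G)$ are bounded by any function of $\kk_\X(G)$, or that $\kk_\X(G)$ is bounded by a function of $\kk_\X(N)$ and $\kk_\X(G/N)$.

Guo and Revin \cite{GR1} also gave an inductive construction of $\X$-maximal subgroups whose input is the $\X$-submaximal subgroups of simple groups. These are unknown in general, and much of our work goes into counting them without classifying them.

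We use the results of \cite{GRV}, and the proof of Theorem~\ref{red}$(ii)$ develops the argument of \cite{GR}. For groups of Lie type we use algebraic overgroups of bounded complexity, an idea of Larsen and Pink \cite{LP}. We count these overgroups by means of Martin's finiteness theorem \cite{Martin}, which Liebeck, Martin and Shalev \cite{LMS} applied to count ordinary maximal subgroups.

\subsection{Some corollaries}

\begin{corollary}\label{ext}
If $N\trianglelefteq G$, then $\log\kk_\X(G)\asymp\log\kk_\X(N)+\log\kk_\X(G/N)$.
\end{corollary}

For the most familiar classes the width term can be dropped.

\begin{corollary}\label{solv}
Suppose that $\X$ contains only finitely many nonabelian simple groups, as does the class of $\pi$-groups for finite $\pi$. Then $\log\kk_\X(G)\asymp\sum_{S_i\notin\D}\rk S_i$. In particular, there is an absolute constant $C$ such that every group has between
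\[
2^{\rho^{1/C}/C}\qquad\text{and}\qquad 2^{C\rho^C}
\]
classes of maximal solvable subgroups, where $\rho$ is the sum of the ranks of its nonabelian composition factors.
\end{corollary}

Let $R$ be the $\D$-radical of $G$, that is, its largest normal $\D$-subgroup. By \cite{GR}, the search for $\X$-maximal subgroups reduces to $G/R$ and to no smaller quotient. This quotient turns out to be small compared with the size of the problem and of its answer.

\begin{corollary}\label{perm}
If $G\le\Sym_n$ has $\D$-radical $R$, then $\log|G/R|\pl\log(n\,\kk_\X(G))$. Hence the number of all subgroups of $G/R$ is quasi-polynomial in $n\,\kk_\X(G)$.
\end{corollary}

We have not optimized the exponents. However, the remark at the end of the paper shows that $\kk_\X(N)$ is not polynomially bounded in terms of $\kk_\X(G)$, and that the constants in Theorem~\ref{main} must depend on $\X$.

\section{Notation and preliminary lemmas}

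From now on we write $\kk,\s,\w$ without the subscript. Let $\pi$ be the set of primes dividing orders of $\X$-groups; then $\X$ contains all solvable $\pi$-groups. An \emph{$\X$-Hall} subgroup is an $\X$-subgroup of $\pi'$-index. We also use the following notation.
\begin{itemize}
\item[] $\kappa(G)$ is the number of $\Aut(G)$-orbits on $\m(G)$.
\item[] $\Delta(G)$ is the set of classes of $\X$-Hall subgroups of $G$, and $\h(G)=|\Delta(G)|$.
\item[] $\M$ is the class of groups all of whose $\X$-maximal subgroups are $\X$-Hall.
\end{itemize}
We use freely the solvability of outer automorphism groups of simple groups, and the fact that a group of order $n$ has at most $2^{(\log n)^2}$ subgroups.

\begin{lemma}\label{known}
{\rm (\cite[Theorem 1, Corollaries 1, 2, 4]{GRV} for $(i)$--$(iii)$; \cite{RSV} for $(iv)$, $(v)$.)}
\begin{itemize}
\item[$(i)$] If $N\trianglelefteq G$ and $N\in\D$, then $H\mapsto HN/N$ induces a bijection between the classes in $\m(G)$ and in $\m(G/N)$.
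\item[$(ii)$] A group lies in $\D$ if and only if its composition factors do. The $\X$-submaximal subgroups of a $\D$-group are conjugate and $\X$-Hall.
\item[$(iii)$] If $R$ is the $\D$-radical of $G$, then $\s(G)\le\s(G/R)$.
\item[$(iv)$] {\rm (Wielandt--Hartley.)} If $H\in\sm(G)$, then $N_G(H)/H$ is a $\pi'$-group. In particular, $N_G(H)\in\D$.
\item[$(v)$] An $\X$-submaximal subgroup of a direct product is a product of $\X$-submaximal subgroups of the factors.
\end{itemize}
\end{lemma}

By $(ii)$, the socle of $G/R$ is a direct product of nonabelian simple groups outside $\D$, and so it has trivial centralizer. If $|\pi|\le1$ or $\X$ contains all groups, then every group lies in $\D$ and our statements are trivial. \emph{We therefore assume that $|\pi|\ge2$ and that $\Alt_n\notin\X$ for all large $n$.}

\begin{lemma}\label{hall}
{\rm (\cite[Theorem 1.1]{RV}, \cite[Lemma 2.8, Proposition 3]{GR}.)}
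If $S$ is simple, then $\h(S)\le9$. If $S\in\M\setminus\D$, then $\h(S)\in\{2,3,4\}$ and every prime not exceeding $\h(S)$ lies in $\pi$.
\end{lemma}

\begin{lemma}\label{permfacts}
\begin{itemize}
\item[$(i)$] {\rm\cite{BP}} Let $m\ge4$. A permutation group of degree $n$ with no alternating composition factor of degree greater than $m$ has at least $2^{cn/m}$ orbits on subsets, where $c>0$ is absolute.
\item[$(ii)$] {\rm\cite{Maroti}} A primitive group of degree $n$ not containing $\Alt_n$ has order less than $50n^{\sqrt n}$. A non-alternating simple section of $\Sym_n$, being a simple primitive group of degree at most $n$, has order $n^{O(\log n)}$.
\end{itemize}
\end{lemma}

Part $(v)$ of the next lemma is a counting version of \cite[15.4]{W1}.

\begin{lemma}\label{basic}
Let $N\trianglelefteq G$.
\begin{itemize}
\item[$(i)$] Let $P\le N$ and $U/N\le G/N$ be $\X$-groups such that $U$ stabilizes the $N$-class of $P$. Then $U=LN$ for an $\X$-subgroup $L\ge P$. In particular, every member of $\m(G/N)$ is the image of a member of $\m(G)$.
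\item[$(ii)$] If $H\in\m(HN)$ and $L\ge H$ is an $\X$-subgroup of $G$, then $L\cap N=H\cap N$.
\item[$(iii)$] For $G_0,H\le G$, the subgroups $H^g\cap G_0$ $(g\in G)$ fall into at most $|G:G_0|$ classes of $G_0$. Hence $\kk(G_0)\le|G:G_0|\,\kk(G)$.
\item[$(iv)$] $\kk(G)\ge\kappa(G)\ge\kappa(S)$ for every composition factor $S$ of $G$.
\item[$(v)$] $\kk(G)\le\s(N)\,\kk(G/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $U=N_U(P)N$. Choose $L_0\le N_U(P)$ minimal with $U=L_0N$. Then $L_0\cap N\le\Phi(L_0)$ is a nilpotent $\pi$-group, so $L_0\in\X$. Take $L=L_0P$.

$(ii)$ The group $H(L\cap N)$ is an $\X$-subgroup of $HN$.

$(iii)$ The class of $H^g\cap G_0$ depends only on $gG_0$, and each member of $\m(G_0)$ is the intersection of $G_0$ with a member of $\m(G)$.

$(iv)$ We may assume that $S$ is nonabelian. By $(i)$, factoring out a characteristic subgroup does not increase $\kappa$. So we may assume that $G$ has a characteristic subgroup $M=S^t$. For $P\in\m(S)$ we have $P^t=H\cap M$ for some $H\in\m(G)$. The $\Aut(G)$-orbit of $H$ determines the $\Aut(S)$-orbit of $P$.

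$(v)$ If $H\in\m(G)$ and $P=H\cap N$, then $H\in\m(N_G(P))$. By Lemma~\ref{known}$(i),(iv)$ and by $(iii)$,
\[
\kk(N_G(P))=\kk(N_G(P)N/N)\le|G:N_G(P)N|\,\kk(G/N).
\]
The index on the right is the number of $N$-classes in the $G$-class of $P$. Now sum over the $G$-classes of such $P$.
\end{proof}

Part $(i)$ below is essentially \cite[5.3]{W2}.

\begin{lemma}\label{submax}
\begin{itemize}
\item[$(i)$] Let $S$ be nonabelian simple and $P\in\sm(S)$. There is an $\X$-subgroup $H\le\Aut(S)$ such that $P=H\cap S$ and $P$ contains every $H$-invariant $\X$-subgroup of $S$. If $M$ is $H$-invariant and $P\le M\le S$, then $P\in\sm(M)$.
\item[$(ii)$] If $T_1,\dots,T_n$ are the nonabelian composition factors of $G$, then $\s(G)\le2^{n^4}\prod_i\s(T_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Write $P=H^*\cap S$ as in the definition, and let $H$ be the group induced on $S$ by $N_{H^*}(S)$. If $Q\le S$ is an $H$-invariant $\X$-subgroup, then distinct $H^*$-conjugates of $Q$ lie in distinct conjugates of $S$, and so commute. They generate an $\X$-group normalized by $H^*$, whence $Q\le H^*\cap S=P$. Taking $Q=H\cap S$ gives $P=H\cap S$. It also follows that $H\in\m(HM)$, which proves the last assertion.

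$(ii)$ By Lemma~\ref{known}$(iii)$ we may assume that the $\D$-radical of $G$ is trivial. Let $M=S_1\times\dots\times S_t$ be the socle, let $H=H^*\cap G\in\sm(G)$, and put $P=H\cap M$. By Lemma~\ref{known}$(v)$ there are at most $\prod\s(S_i)$ possibilities for $P$ up to conjugacy.

The product $M^*$ of all nonabelian simple subnormal subgroups of $G^*$ has the form $M\times M_1$ with $[M_1,G]=1$. The group $P^*=H^*\cap M^*$ equals $P\times(H^*\cap M_1)$, so $N_G(P)=G\cap N_{G^*}(P^*)$. This group is subnormal in $N_{G^*}(P^*)$, which contains $H^*$. Thus $H\in\sm(N_G(P))$.

Let $Y$ be the kernel of the action of $N_G(P)$ on $\{S_1,\dots,S_t\}$. Since $Y/N_M(P)$ is solvable, $Y\in\D$. Hence $H\cap Y$ is $\X$-Hall in $Y$, and $H$ is $\X$-Hall in $HY\in\D$. So the class of $H$ is determined by $P$ and the subgroup $HY/Y$ of $\Sym_t$. There are at most $2^{t^4}$ such subgroups.
\end{proof}

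\section{An upper bound for simple groups}\label{upper}

In this section all constants are absolute.

\begin{propos}\label{up}
There is a constant $C$ such that, for every nonabelian simple group $S$ of rank $r$,
\begin{itemize}
\item[$(i)$] $\log\s(S)\le Cr^C\log(2+\w(S))$;
\item[$(ii)$] $\w(S)\le Cr^C\kappa(S)$;
\item[$(iii)$] $m\le Cr^C$ whenever $\Alt_m$ is a section of $S$.
\end{itemize}
\end{propos}

Let $\bG$ be a simple adjoint algebraic group of dimension $d$ over $\overline{\mathbb F}_p$. For $p=2$ we always use type $C$ instead of type $B$. Let $\bA$ be the group of abstract automorphisms of $\bG$ generated by its bijective algebraic endomorphisms. We regard $\bG$ as a normal subgroup of $\bA$ and denote images in $\bA/\bG$ by bars. This quotient is the direct product of $\mathbb Z$ and a subgroup of $\Sym_3$.

For a Steinberg endomorphism $F$ put $G(F)=O^{p'}(\bG^F)$. In this section a \emph{group of Lie type} is a simple group of this form, with $p$ fixed, and its \emph{dimension} is $\dim\bG$. For such a group $T=G(F)$ we have
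\begin{equation}\label{aut}
C_{\bA}(T)=\langle F\rangle,\qquad N_{\bA}(T)=C_{\bA}(F),\qquad \Aut(T)=C_{\bA}(F)/\langle F\rangle.
\end{equation}
The quotient $\bG^F/T$ is abelian of order at most $d$. The isomorphism type of $T$ determines, and is determined by, the type of $\bG$ and the conjugacy class of $\overline F$. For these facts see \cite[\S\S1.15, 2.2, 2.5]{GLS}. A \emph{subfield subgroup} of $T$ is a simple group $G(F_0)$ such that $F$ is a positive power of $F_0$; we allow $F_0=F$.

Call a quantity \emph{small} if it is at most $2^{d^{O(1)}}$. We embed $\bG$ in some $\mathrm{SL}_n$, with $n\le d^{O(1)}$, as follows. In rank at most $8$, use a fixed embedding over $\mathbb Z$ for each root system. In larger rank, $\bG\le\PGL(V)$ for the natural module $V$, and we use the action on $\operatorname{End}V$.

The \emph{degree} of an affine closed set is the sum of the degrees of its irreducible components. It bounds the number of components. In affine spaces of dimension $d^{O(1)}$, B\'ezout's inequality gives the following \cite{Heintz}. A closed set has small degree if and only if it is defined by polynomials of small degree, however many. The closure of its image under a polynomial map of small degree again has small degree.

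Consequently $\bG$ and all centralizers in $\bG$ have small degree. Subgroups of small degree have normalizers of small degree, and any intersection of subgroups of uniformly small degree has small degree. Moreover, the $\bA$-images of a subgroup of small degree have uniformly small degree. Indeed, inner automorphisms and the standard Frobenius map preserve degree, and they generate a normal subgroup of $\bA$ whose at most six cosets are represented by maps of bounded degree.

A subgroup is \emph{$\bG$-completely reducible} ($\bG$-cr) if it lies in a Levi factor of every parabolic subgroup containing it. Closed $\bG$-cr subgroups are reductive.

\begin{lemma}\label{rigid}
Let $D$ be small. The closed $\bG$-cr subgroups of degree at most $D$ that are finite or connected form a small number of conjugacy classes.
\end{lemma}

\begin{proof}
Degree, conjugacy and complete reducibility are unchanged by extension of algebraically closed fields. So in this proof we may take the ground field uncountable.

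$1^\circ$ \emph{Let $m\le d^{O(1)}$, and let $Z\subseteq\bG^m$ consist of the tuples whose action on $n$-space has prescribed composition factors. Then the tuples in $Z$ that generate $\bG$-cr subgroups form a small number of $\bG$-orbits.}

For two such actions, the words of length at most $2n^2$ span the algebra generated on their direct sum. By the Brauer--Nesbitt theorem, $Z$ is therefore defined by prescribing the characteristic polynomials of all linear combinations of these words. Thus $Z$ is closed of small degree. It maps to a single point of $\mathrm{GL}_n^m/\!/\mathrm{GL}_n$, and the morphism $\bG^m/\!/\bG\to\mathrm{GL}_n^m/\!/\mathrm{GL}_n$ is finite \cite{Martin}. So each component of $Z$ maps to a single point of $\bG^m/\!/\bG$. Over each point there is just one closed orbit, and a tuple generates a $\bG$-cr subgroup exactly when its orbit is closed \cite{BMR}. This proves $1^\circ$.

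$2^\circ$ \emph{Finite subgroups.} Their orders are at most $D$, so there are at most $D^{O((\log D)^2)}$ isomorphism types \cite{Pyber}. Each type is generated by at most $\log D$ elements and has at most $D$ irreducible modules. This leaves at most $(D+1)^n$ possible lists of composition factors, and $1^\circ$ applies.

$3^\circ$ \emph{Connected subgroups.} Fix a maximal torus $\bT$ of $\bG$, which we take to be diagonal. Conjugate the subgroup $\bN$ so that $\bT_0=(\bN\cap\bT)^\circ$ is a maximal torus of $\bN$. Then $\bT_0$ has small degree. By linear independence of characters, it is defined in $\bT$ by equalities between monomials of small degree. It is the identity component of the subgroup defined by at most $d$ of these equalities. Hence there is a small number of choices for $\bT_0$.

Each root of $\bN$ is the restriction of a root of $\bG$, and the corresponding reflection of $\bT_0$ is induced by an element of the Weyl group $W$ of $\bG$. So, given $\bT_0$, there are at most $(1+|W|)^d$ choices for the root datum of $\bN$. Subgroups with the same torus and root datum are images of one reductive group under embeddings that agree on a maximal torus. The resulting $n$-dimensional modules have the same character, and hence the same composition factors. The reductive group is generated by at most $d$ tori, each of which has a dense cyclic subgroup. Thus $1^\circ$ applies again.
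\end{proof}

\begin{lemma}\label{envelope}
Let $E\ne1$ be a finite characteristically simple subgroup of $\bG$. Either $E$ lies in a proper closed subgroup of small degree, or $E$ is simple and equals $G(F_0)$ for a Steinberg endomorphism $F_0$.
\end{lemma}

\begin{proof}
Recall that $\bG$ is simple as an abstract group. If $E$ is abelian, use $C_\bG(E)$. If $E$ is nonabelian but not simple, and $T$ is a simple factor, use $N_\bG(C_\bG(T))$. If $|E|$ is small, use $E$ itself. So let $E$ be nonabelian simple and not of small order.

By \cite[Theorem 0.5]{LP}, for each root system there is a constructible family of proper closed subgroups with the following property: a finite subgroup contained in no member of the family lies between $(\bG^{F_0})'$ and $\bG^{F_0}$ for some $F_0$. The members of such a family have bounded degree. This settles ranks at most $8$.

Now let the rank exceed $8$. The stabilizer of a subspace of $V$ has small degree, so we may assume that $E$ is irreducible on $V$. The lower bounds for projective representations of alternating groups and of groups in other characteristics \cite[\S5.3]{KL} show that $E$ is of Lie type in characteristic $p$. Let $\bE$ be the associated simply connected algebraic group. By Steinberg's theorems \cite[\S5.4]{KL}, the representation on $V$ is the restriction of a tensor product of Frobenius twists of nontrivial $p$-restricted irreducible $\bE$-modules $V_1,\dots,V_m$. Hence $E$ lies in the image $\bK\le\PGL(V)$ of $\bE^m$ acting on $V_1\otimes\dots\otimes V_m$.

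The number $m$, the rank of $\bE$ and the coefficients of the restricted highest weights are all less than $\dim V$. So the root subgroups of $\bE^m$ act by polynomials of degree $d^{O(1)}$. Since $\bK$ is a product of $d^{O(1)}$ root subgroups, it has small degree. If $\bK$ does not contain $\bG$, use $\bK\cap\bG$.

The connected closed overgroups of $\bG$ in $\PGL(V)$ are $\bG$, $\PGL(V)$ and, if $p=2$ and $\bG$ is orthogonal, the projective symplectic group. If $\bK$ is one of these, then $m=1$, the groups $\bE$ and $\bK$ have the same type, and $V_1$ is the natural module or its dual. So $E$ is a finite classical group of the type of $\bK$ in its natural representation. Special linear and unitary groups preserve no nonzero bilinear form on $V$, and symplectic groups preserve no nonzero quadratic form. Therefore $E\le\bG$ forces $\bK=\bG$, and $E=G(F_0)$ for some $F_0$.
\end{proof}

\begin{lemma}\label{key}
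There is an absolute constant $c$ such that, with $B=B(d)=2^{d^c}$, every group $S=G(F)$ of Lie type and dimension $d$ has a set $\mathcal M(S)$ of subgroups with the following properties.
\begin{itemize}
\item[$(i)$] $\mathcal M(S)$ is a union of at most $B$ conjugacy classes.
\item[$(ii)$] The nonabelian composition factors of each $M\in\mathcal M(S)$ can be divided into two lists. The product of the orders in the first is at most $B$. The second consists of groups of Lie type, called the \emph{main factors}, whose dimensions sum to less than $d$.
\item[$(iii)$] If $H\le\Aut(S)$ and $P=H\cap S$, then $H$ normalizes either some $M\in\mathcal M(S)$ with $P\le M$, or some subfield subgroup $T\le P$. In the second case $N_S(T)/T$ is abelian.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal N$ consist of the proper parabolic subgroups and the nontrivial proper subgroups counted in Lemma~\ref{rigid}. Here $D$ is small, but large enough for the construction below. Put
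\[
\mathcal M(S)=\{1\}\cup\{N_S(\bN)\mid \bN\in\mathcal N,\ \bN\text{ is $F$-stable}\}.
\]
For $\bN\in\mathcal N$ the group $\bK=N_\bG(\bN)$ is proper and $|\bK:\bK^\circ|$ is small. By the Lang--Steinberg theorem, the $F$-stable conjugates of $\bN$ form at most $|\bK:\bK^\circ|$ classes under $\bG^F$. Each of these splits into at most $d$ classes under $S$. This gives $(i)$.

For $F$-stable $\bN$, the group $N_S(\bN)$ is normal in $\bK^F$ with abelian quotient. Each $F$-orbit of simple factors of $\bK^\circ$ modulo its radical contributes at most one nonabelian composition factor to $(\bK^\circ)^F$. That factor has bounded order, or is of Lie type with the dimension of a member of the orbit. This gives $(ii)$.

For $(iii)$, we may assume $P\ne1$. Let $E\le P$ be a minimal normal subgroup of $H$, and let $\Gamma$ be the preimage of $H$ in $C_\bA(F)$. Apply Lemma~\ref{envelope}. If $E=G(F_0)$ is simple, then \eqref{aut} gives $F\in\langle F_0\rangle$ and $N_\bG(E)=\bG^{F_0}$. So we can take $T=E$.

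Otherwise take a proper closed overgroup of $E$ of small degree and intersect all its $\Gamma$-images. If the result is infinite, pass to its identity component. We obtain a nontrivial proper $\Gamma$-invariant subgroup $\bN$ of small degree that is finite or connected.

Suppose $\bN$ is not $\bG$-cr. Then its fixed points in the building of $\bG$ form a convex subcomplex that is not a subbuilding. By Tits' centre conjecture, whose proof was completed in \cite{RC}, the building automorphisms preserving this subcomplex have a common fixed point. So there is a proper $\Gamma$-invariant parabolic subgroup, and we replace $\bN$ by it.

In either case $\bN\in\mathcal N$. Since $F\in\Gamma$ and $P\le\Gamma$, the group $M=N_S(\bN)$ is as required.
\end{proof}

\begin{lemma}\label{sections}
Let $S$ be of Lie type and dimension $d$. There is a set $\Sigma(S)$ of at most $(2dB)^d$ sections of $S$, of Lie type and dimension at most $d$, with the following property. Every $K\le S$ has at most $d^{c+1}$ nonabelian composition factors, and each of them has order at most $B$ or is isomorphic to a subfield subgroup of a member of $\Sigma(S)$.
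\end{lemma}

\begin{proof}
We use induction on $d$. Let $\Sigma(S)$ be the union of $\{S\}$ and the sets $\Sigma(L)$, where $L$ runs over the main factors of class representatives in $\mathcal M(S)$. Its size is at most $1+dB(2dB)^{d-1}$.

Apply Lemma~\ref{key}$(iii)$ with $H=K$. In the subfield case, $T$ is the only nonabelian composition factor of $K$. Otherwise $K\le M\in\mathcal M(S)$, and $K$ has a subnormal series whose factors embed in the composition factors of $M$. Induction applies to the main factors. If their dimensions are $d_i$, then $K$ has at most $d^c+\sum d_i^{c+1}\le d^{c+1}$ nonabelian composition factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{up}]
By Lemma~\ref{basic}$(i)$, every simple $\X$-section of $S$ is a section of a member of $\m(S)$. So each of the $\w(S)$ maximal ones is a composition factor of a member of $\m(S)$. If $S$ is alternating, sporadic or the Tits group, all three assertions now follow from $\log|S|=O(r^2)$. Let $S$ be of Lie type and dimension $d$, so that $d\le4r^2$. Then $(ii)$ and $(iii)$ follow from Lemma~\ref{sections}.

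To prove $(i)$, consider the maximal simple $\X$-sections $L$ of $S$ with $|L|>B=B(d)$. They are of Lie type and dimension at most $d$. Let $\mathcal L$ be the union of the sets $\Sigma(L)$. Then $\mathcal L\subseteq\X$ and $|\mathcal L|\le(2dB)^d\,\w(S)$. Every nonabelian simple $\X$-section of $S$ of order greater than $B$ is isomorphic to a subfield subgroup of a member of $\mathcal L$.

We bound $\s(S_1)$ for all sections $S_1$ of $S$ of Lie type and dimension $d_1\le d$. Write $S_1=G(F)$, where $\bG$ now denotes the algebraic group of $S_1$; the word ``small'' still refers to $d$. For $P\in\sm(S_1)$ choose $H$ as in Lemma~\ref{submax}$(i)$, and apply Lemma~\ref{key}$(iii)$.

$1^\circ$ \emph{The subfield case accounts for at most $1+\w(S)$ times a small number of classes of $P$.}

Let $T=G(F_0)\le P$ be the subfield subgroup. Since $T\in\X$, we have $N_{S_1}(T)\in\D$. The group $P$ is $\X$-submaximal in $N_{S_1}(T)$, so $T$ determines the class of $P$. By the Lang--Steinberg theorem, two choices of $F_0$ with the same image $\overline F_0$ are conjugate under $\bG$. The same power of each equals $F$, so the conjugating element lies in $\bG^F$. Thus each $\overline F_0$ gives at most $d$ classes of $T$, and it suffices to count the images $\overline F_0$. Those with $|T|\le B$ are small in number.

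If $|T|>B$, then $G(F')$ is isomorphic to a member of $\mathcal L$ for some positive power $F'$ of $F_0$. There are at most $6|\mathcal L|$ possibilities for $\overline{F'}$. Write $F=F_0^a$ and $F'=F_0^b$, and put $F_1=F_0^{\gcd(a,b)}$. The group $G(F_1)$ lies in both $S_1$ and $G(F')$, so it is an $\X$-subgroup of $S_1$. It is $H$-invariant, because the preimage of $H$ in $\bA$ normalizes $T$ and so centralizes $F_0$. Therefore
\[
T\le G(F_1)\le P\le\bG^{F_0}.
\]
This gives $G(F_1)=T$, and $F_1=F_0$ by \eqref{aut}. So $\overline F_0$ is one of the two generators of the infinite cyclic group $\langle\overline F,\overline{F'}\rangle$. This proves $1^\circ$.

$2^\circ$ In the other case $P\in\sm(M)$ for some $M\in\mathcal M(S_1)$. If $L_1,L_2,\dots$ are the main factors of $M$, Lemma~\ref{submax}$(ii)$ gives
\[
\s(M)\le2^{(d+\log B)^4+(\log B)^2}\prod_i\s(L_i).
\]
Combining the two cases, we get $\s(S_1)\le A\max_M\prod_i\s(L_i)$, where $A$ is $1+\w(S)$ times a small number and does not depend on $S_1$. The dimensions of the $L_i$ sum to less than $d_1$. So $\s(S_1)\le A^{d_1}$ by induction, and taking $S_1=S$ proves $(i)$.
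\end{proof}

\section{A lower bound for simple groups}

\begin{propos}\label{low}
For nonabelian simple groups $S$ we have $\rk S\pl\log(2\kappa(S))$.
\end{propos}

The tool is a form of Burnside's fusion argument for weakly closed subgroups.

\begin{lemma}\label{weak}
Let $G\trianglelefteq\Gamma$, let $R$ be a Sylow $\ell$-subgroup of $G$ with $\ell\in\pi$, and let $\mathcal C$ be a $\Gamma$-invariant subset of $G$. Put $A=\langle\mathcal C\cap R\rangle$. Then $A$ lies in at least $\kappa(N_G(A))$ members of $\m(G)$, no two of which are conjugate in $\Gamma$.
\end{lemma}

\begin{proof}
A $\Gamma$-conjugate of $A$ inside $R$ is generated by elements of $\mathcal C$, and so equals $A$. By Sylow's theorem, two $\Gamma$-conjugates of $A$ that lie in a subgroup $K\le G$ are therefore conjugate in $K$.

Each $U\in\m(N_G(A))$ contains $A$. Choose $K_U\in\m(G)$ containing $U$; then $N_{K_U}(A)=U$. If $K_U^\gamma=K_{U'}$ with $\gamma\in\Gamma$, we can adjust $\gamma$ by an element of $K_{U'}$ so that it normalizes $A$. Then $\gamma$ induces an automorphism of $N_G(A)$ taking $U$ to $U'$.
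\end{proof}

\begin{lemma}\label{alt}
There are $c,\varepsilon>0$, depending on $\X$, such that $\log\kappa(\Alt_n)\ge cn^\varepsilon$ for all large $n$.
\end{lemma}

\begin{proof}
Fix distinct primes $\ell_1,\ell_2\in\pi$. By a theorem of Jordan \cite[\S3.3]{DM}, a primitive group of sufficiently large degree contains the alternating group if it has a nonidentity element moving at most $2\max(\ell_1,\ell_2)$ points. Fix $j\ge2$ so large that, with $u_i=\ell_i^j$, no primitive $\X$-group of degree at least $\min(u_1,u_2)$ has such an element.

An \emph{$i$-cell} of a permutation group $K$ is a set $\Lambda$ of $u_i$ points such that $K$ contains a Sylow $\ell_i$-subgroup of $\Alt(\Lambda)$, fixing all other points. This Sylow subgroup is transitive on $\Lambda$ and has a nonidentity element moving at most $2\ell_i$ points.

$1^\circ$ \emph{In an $\X$-group, every $1$-cell is disjoint from every $2$-cell.}

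Suppose that cells $\Lambda_1,\Lambda_2$, with Sylow subgroups $R_1,R_2$, share a point $\omega$. Then $\langle R_1,R_2\rangle$ is transitive on $\Lambda_1\cup\Lambda_2$. Let $\Theta$ be minimal among its blocks of size greater than one that contain $\omega$. The stabilizer of $\Theta$ induces a primitive $\X$-group on it. If $\Theta\not\subseteq\Lambda_i$, then $R_i$ fixes a point of $\Theta$, so it stabilizes $\Theta$ and $\Lambda_i\subseteq\Theta$. This contradicts the choice of $j$. Hence $\Theta$ is a block of $R_i$ in $\Lambda_i$ for both $i$. So $|\Theta|$ divides the coprime numbers $u_1$ and $u_2$, a contradiction.

$2^\circ$ \emph{For $t\ge5$, at least $\kappa(\Alt_t)$ orbits of $\Sym_{u_it}$ on $\m(\Alt_{u_it})$ consist of groups whose $i$-cells cover all points.}

Take a Sylow $\ell_i$-subgroup $Q_1\wr Q_2$ of $\Sym_{u_it}$ inside $\Sym_{u_i}\wr\Sym_t$. Let $\mathcal C$ be the set of even permutations moving at most $u_i$ points. The elements of $\mathcal C$ in $Q_1\wr Q_2$ lie in the base group $Q_1^t$. So the group $A$ that they generate is normalized by the top group $\Alt_t$. The orbits of $A$ are the $t$ blocks, and these are $i$-cells of $A$. Hence the normalizer of $A$ in $\Alt_{u_it}$ has $\Alt_t$ as a composition factor. Now apply Lemmas~\ref{weak} and~\ref{basic}$(iv)$.

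$3^\circ$ \emph{We have
\[
\kappa(\Alt_n)\ge\sum\kappa(\Alt_{t_1})\,\kappa(\Alt_{t_2}),
\]
where the sum is over the solutions of $n=u_1t_1+u_2t_2$ with $t_1,t_2\ge5$.}

Divide the points into sets $\Omega_i$ of size $u_it_i$. Choose $H_i\in\m(\Alt(\Omega_i))$ as in $2^\circ$, and let $K\in\m(\Alt_n)$ contain $H_1\times H_2$. By $1^\circ$, the union of the $i$-cells of $K$ is exactly $\Omega_i$. By maximality, $H_i=K\cap\Alt(\Omega_i)$. So the $\Sym_n$-class of $K$ determines $t_1$, $t_2$ and the classes of $H_1$ and $H_2$. This proves $3^\circ$.

Put $D=2(u_1+u_2)$. There is $n_0$ such that, for $n\ge n_0$, at least two solutions in $3^\circ$ have $t_1,t_2\ge n/D$. Thus $\log\kappa(\Alt_n)\ge1$ for $n\ge n_0$. Induction now gives $\log\kappa(\Alt_n)\ge2^a$ for $n\ge D^an_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Groups of bounded rank need no argument, and Lemma~\ref{alt} deals with alternating groups. So let $S=\Omega/Z(\Omega)$, where $\Omega$ is a quasisimple classical group in characteristic $p$ whose natural module $V$ has large dimension $n$. Write $I(V)$ for the full isometry group, which is $\mathrm{GL}(V)$ in the linear case. Then $I(V)'=\Omega$. Automorphisms of $S$ lift to $\Omega$, so $\kappa(S)\ge\kappa(\Omega)$ by Lemma~\ref{known}$(i)$. Automorphisms of $\Omega$ preserve the function $x\mapsto\dim[V,x]$.

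Choose $\ell\in\{\ell_1,\ell_2\}$ different from $p$. By \cite{Weir,CF} there is a decomposition $V=W_0\oplus W_1\oplus\dots\oplus W_a$, orthogonal if there is a form, with the following properties. The spaces $W_1,\dots,W_a$ are isometric of dimension $e\le2\ell$, and $\dim W_0\le e$. The group $I(W_0)\times(I(W_1)\wr\Sym_a)$ contains a Sylow $\ell$-subgroup of $I(V)$. A Sylow $\ell$-subgroup of $I(W_1)$ contains an element $z$ with no nonzero fixed vector.

Collect $W_1,\dots,W_a$ in batches of $\ell^2$ to form spaces $V_1,\dots,V_t$ of dimension $m=\ell^2e$. Let $V_0$ be the sum of the remaining summands, so that $n\le m(t+1)$. The Sylow subgroup can be taken in the form $R_0\times(R_1\wr Q)$, with $R_i\le I(V_i)$ and $Q\le\Sym_t$. Let $R$ be its intersection with $\Omega$, and put
\[
\mathcal C=\{x\in\Omega\mid\dim[V,x]<m\},\qquad A=\langle\mathcal C\cap R\rangle.
\]
An element $x$ that permutes the $V_i$ nontrivially has $\dim[V,x]\ge m$. So $\mathcal C\cap R=\mathcal C\cap(R_0\times R_1^t)$, and $A$ is normalized by the group $\Alt_t\le\Omega$ permuting the $V_i$.

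For $i\ge1$, consider the elements acting as $(z,z^{-1})$ on two summands of $V_i$ and trivially elsewhere. They are commutators in $I(V)$, they lie in $A$, and they fix no common nonzero vector of $V_i$. Hence each homogeneous component of the semisimple $A$-module $V$ lies in one of $V_0,\dots,V_t$. The group $N_\Omega(A)$ permutes these components, of which there are at most $n$, and $\Alt_t$ permutes them faithfully.

So $N_\Omega(A)$ has a composition factor $T$ that is a section of $\Sym_n$ and has $\Alt_t$ as a section. Since $t\ge n/m-1$ and $n$ is large, Lemma~\ref{permfacts}$(ii)$ shows that $T$ is alternating. Its degree is at least $t$. Lemma~\ref{weak}, with $\Gamma=\Omega\rtimes\Aut(\Omega)$, and Lemma~\ref{basic}$(iv)$ give $\kappa(\Omega)\ge\kappa(T)$. Lemma~\ref{alt} completes the proof.
\end{proof}

\section{On the number of simple factors outside $\D$}

\begin{propos}\label{number}
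If a normal subgroup of $G$ is a direct product of $t$ simple groups outside $\D$, then $t\pl\log\kk(G)$.
\end{propos}

It is not enough to choose an $\X$-maximal subgroup in each factor, since all such choices may be conjugate in $G$. This happens for $G=\PGL_2(7)^t$ and the class of $\{2,3\}$-groups. The following lemma also covers such cases.

\begin{lemma}\label{mark}
Let $M\le Y$ be normal subgroups of $G$, where $M$ is a direct product of simple groups outside $\D$. Write $M=M_1\times\dots\times M_n$ with each $M_i$ minimal normal in $Y$.
\begin{itemize}
\item[$(i)$] $\kk(Y)\ge2^{n/4}$.
\item[$(ii)$] If $G$ permutes the $M_i$ transitively and they are not simple, then $\kk(G)$ is at least the number of $G$-orbits on subsets of $\{M_1,\dots,M_n\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $M_i$ type $0$ if its simple factors $S$ lie outside $\M$. Otherwise, by Lemma~\ref{hall}, $\h(S)\in\{2,3,4\}$ is a power of a prime $\ell\in\pi$. Since
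\[
\Sym_2=\mathrm{AGL}_1(2),\qquad\Sym_3=\mathrm{AGL}_1(3),\qquad\Sym_4=\mathrm{AGL}_2(2),
\]
the set $\Delta(M_i)=\prod_S\Delta(S)$ is an affine space over $\mathbb F_\ell$ on which $Y$ acts affinely. Give $M_i$ type $1$ if $Y$ fixes a point of this space, and type $\ell$ if it does not. In type $\ell$, a Sylow $\ell$-subgroup of $Y$ has no fixed point either. Otherwise $Y$ would have an orbit of length prime to $\ell$, and would fix its barycentre.

In $(ii)$ all the $M_i$ have the same type. In $(i)$ take $G=Y$ and keep only the $M_i$ of the most frequent type. In both cases it now suffices to let each $H\in\m(G)$ \emph{mark} some of the $M_i$, in a $G$-equivariant way, so that every subset occurs as a marked set.

$1^\circ$ \emph{Type $1$.} In $(i)$, call one chosen $Y$-fixed point of each $\Delta(M_i)$ special. In $(ii)$, call all $Y$-fixed points special. Each $\Delta(M_i)$ also has non-special points; in $(ii)$ this is because $Y$ permutes the coordinates nontrivially. Let $H$ mark $M_i$ if $H\cap M_i$ is an $\X$-Hall subgroup of $M_i$ whose class is special. Every $\X$-Hall subgroup of $M$ has the form $H\cap M$, so every subset occurs.

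$2^\circ$ \emph{The other types.} Put $R=1$ in type $0$, and let $R$ be a Sylow $\ell$-subgroup of $Y$ in type $\ell$. Set
\[
\mathcal H=\{H\in\m(RM)\mid HM=RM\},\qquad O_i=\{|H\cap M_i|\mid H\in\mathcal H\}.
\]
By Lemma~\ref{basic}$(i)$, for each $q\in\pi$ some member of $\mathcal H$ contains a Sylow $q$-subgroup of $M$. On the other hand, by the definition of the types, some member of $\mathcal H$ meets $M_i$ in a subgroup that is not $\X$-Hall. Thus $|O_i|\ge2$. Since $G=YN_G(R)$, the set $O_i$ depends only on the $G$-orbit of $M_i$.

We show that the intersections with the $M_i$ can be chosen independently. Let $M=A\times B$, where $A$ and $B$ are products of some of the $M_i$. For $H,K\in\mathcal H$ put $L=HB\cap KA$. Using Lemma~\ref{known}$(v)$, we get
\[
LB=HB,\qquad LA=KA,\qquad L\cap M=(H\cap A)\times(K\cap B).
\]
In particular, $L\in\X$ and $LM=RM$. Suppose $L\le L_1\in\m(RM)$. Then $L_1\cap A$ is normalized by $LB$, hence by $H$, and so it lies in $H$. Similarly $L_1\cap B\le K$. Thus $L_1\cap M=L\cap M$, and $L=L_1\in\mathcal H$.

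By Lemma~\ref{basic}$(ii)$, each member of $\mathcal H$ lies in a member of $\m(G)$ with the same intersection with $M$. So we may let $H\in\m(G)$ mark $M_i$ if $|H\cap M_i|=\max O_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{number}]
Let $M\ne1$ be the normal subgroup, and put $x=\log\kk(G)\ge1$. By Lemma~\ref{mark}$(i)$, $G$ has at most $4x$ orbits on the simple factors. So we may assume that it induces a transitive group $\overline G$ on them, and that $t>1$. Let $m$ be the largest degree of an alternating section of $G$, or $4$ if that is larger. Propositions~\ref{up}$(iii)$ and~\ref{low} and Lemma~\ref{basic}$(iv)$ give $m\pl x$.

Take a maximal chain of block systems of $\overline G$, starting from the singletons. Consider the first system on which $\overline G$ acts unfaithfully. Let it have $u$ blocks, and let $Y$ be the kernel of the action of $G$ on them. Then $Y$ has at least $u$ orbits on the simple factors, all of length greater than one. Lemmas~\ref{mark}$(ii)$ and~\ref{permfacts}$(i)$ give $x\ge cu/m$. Hence $u\pl x$.

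The group $\overline G$ is faithful on the preceding system. So it embeds in $P\wr\Sym_u$, where $P$ is a section of $G$ and is primitive of degree at most $t$. By Lemma~\ref{permfacts}$(ii)$, $|P|\le50\,m!\,t^{\sqrt t}$.

Finally, apply Lemmas~\ref{mark}$(i)$ and~\ref{basic}$(iii)$ to the kernel of $G\to\overline G$. They give $2^{t/4}\le|\overline G|\,\kk(G)$, and so
\[
t/4\le x+u\log u+u\bigl(6+m\log m+\sqrt t\log t\bigr).
\]
Since $u,m\pl x$, it follows that $t\pl x$.
\end{proof}

\section{Proofs of the theorems and their corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G\in\D$, all four quantities vanish by Lemma~\ref{known}$(ii)$. Otherwise they are all at least $1$. Let $R$ be the $\D$-radical, and let the socle of $G/R$ have $t$ simple factors. The other nonabelian composition factors of $G/R$ are those of a subgroup of $\Sym_t$. So $G/R$ has at most $t+\log t!\le2t^2$ nonabelian composition factors. They include all composition factors of $G$ outside $\D$.

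We have $t\le\mu(G)$, and $\s(S)=1$ for $S\in\D$. Lemmas~\ref{known}$(iii)$ and~\ref{submax}$(ii)$ and Proposition~\ref{up}$(i)$ therefore give
\[
\log\kk(G)\le\log\s(G)\le(2t^2)^4+\sum_{S_i\notin\D}\log\s(S_i)\pl\mu(G).
\]

Conversely, $t\pl\log\kk(G)$ by Proposition~\ref{number} applied to $G/R$. Every composition factor $S$ satisfies $\kappa(S)\le\kk(G)$. By Propositions~\ref{low} and~\ref{up}$(ii)$, each of the at most $2t^2$ summands of $\mu(G)$ is therefore $\pl\log\kk(G)$. Thus $\mu(G)\pl\log\kk(G)$.

In particular, $\log\kk(S)\asymp\mu(S)$ for simple groups $S$. Sum this over the composition factors, using $\sum x_i^C\le(\sum x_i)^C$, to obtain $\lambda(G)\asymp\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
Part $(i)$ follows from Lemma~\ref{basic}$(v)$ and Theorem~\ref{main} for $N$.

For $(ii)$, factor out the $\D$-radical of $N$ and take a minimal normal subgroup $M$ of $G$ inside $N$. Since $\kk(G/M)\ge\kk(G/N)$, we may assume that $N=M$. Then $M$ is a product of $t$ conjugates of a simple group $S\notin\D$.

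Call $H\in\m(G)$ \emph{isolated} if $HM/M\in\m(G/M)$ and every $L\in\m(G)$ with $LM=HM$ is conjugate to $H$. We shall count the classes that are not isolated. Steps $2^\circ$ and $3^\circ$ and the transitivity argument in $4^\circ$ adapt the proof of \cite[Theorem 1]{GR}, where every class is assumed to be isolated.

$1^\circ$ \emph{At most $2\delta$ classes are not isolated.}

A class whose image is not $\X$-maximal contributes $1$ to $\delta$. A class in $\m(G/M)$ with $a\ge1$ classes above it contributes $a-1$, and $a\le2(a-1)$ for $a\ge2$.

$2^\circ$ \emph{If $H$ is isolated, then $H\cap M$ is $\X$-Hall in $M$. Consequently $\kappa(S)\le2\delta+9$.}

Let $q\in\pi$. By Lemma~\ref{basic}$(i)$ and the maximality of $HM/M$, some $L\in\m(G)$ with $LM=HM$ contains a Sylow $q$-subgroup of $M$. As $L$ is conjugate to $H$, the first assertion follows. At least $\kappa(S)-9$ orbits of $\Aut(S)$ on $\m(S)$ consist of non-Hall subgroups. As in the proof of Lemma~\ref{basic}$(iv)$, they give distinct classes in $\m(G)$, and none of these is isolated.

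$3^\circ$ \emph{If $S\in\M$ and $H$ is isolated, then $N_H(S)$ fixes exactly one point of $\Delta(S)$.}

Let $\Phi$ be the set of fixed points of $H$ on $\Delta(M)$. It is nonempty by $2^\circ$. Its size is the product, over representatives $S'$ of the $H$-orbits on the simple factors, of the numbers of fixed points of $N_H(S')$ on $\Delta(S')$. By Lemma~\ref{hall}, $|\Phi|$ is a $\pi$-number.

By Lemma~\ref{basic}$(i)$, each point of $\Phi$ is the class of $L\cap M$ for some $L\in\m(G)$ with $LM=HM$. Since $H$ is isolated, $N_G(HM)/HM$ is transitive on $\Phi$. This is a $\pi'$-group, because $HM/M$ is $\X$-maximal. Hence $|\Phi|=1$, which proves $3^\circ$.

$4^\circ$ \emph{There is a subgroup $G_0$ with $SC_G(S)\le G_0\le N_G(S)$ and $\kk(G_0/S)\le48t\delta$.}

Put $G_1=N_G(S)$, which has index $t$. Suppose first that $S$ has an $\X$-maximal subgroup $K$ that is not $\X$-Hall, and let $G_0=SN_{G_1}(K)$. For each $P/S\in\m(G_0/S)$, Lemma~\ref{basic}$(i)$ gives an $\X$-subgroup $L\ge K$ with $LS=P$. Take $H\in\m(G)$ containing $L$. Then $H\cap S=K$, so $H$ is not isolated, $H\cap G_1\le G_0$, and $(H\cap G_1)S=P$. An element of $G_1$ that conjugates one such subgroup $H\cap G_1$ to another normalizes $K$, and so lies in $G_0$. By Lemma~\ref{basic}$(iii)$, a single $G$-class therefore accounts for at most $t$ classes of $P/S$. Thus $\kk(G_0/S)\le2t\delta$.

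Now suppose $S\in\M$. Let $G_0$ be the kernel of the action of $G_1$ on $\Delta(S)$, so that $|G:G_0|\le24t$. By $1^\circ$ and Lemma~\ref{basic}$(iii)$, it suffices to find, for each $P/S\in\m(G_0/S)$, a non-isolated $H\in\m(G)$ with
\begin{equation}\label{cover}
(H\cap G_0)S=P.
\end{equation}
For each $\omega\in\Delta(S)$, Lemma~\ref{basic}$(i)$ gives $H_\omega\in\m(G)$ that satisfies \eqref{cover} and has $H_\omega\cap S\in\omega$. The group $N_{H_\omega}(S)$ lies in $Y=N_{G_1}(P)$. Assume that all the $H_\omega$ are isolated. By $3^\circ$, the only fixed point of $N_{H_\omega}(S)$ is $\omega$. So $\h(S)\in\{3,4\}$, and this group is transitive on the remaining two or three points. As $\omega$ is arbitrary, $Y$ is transitive on $\Delta(S)$.

The group induced by $Y$ on $\Delta(S)$ is a solvable $\pi$-group. Hence some $\X$-subgroup $U/S$ of $Y/S$ is transitive on $\Delta(S)$. Lift the $\X$-group $UP/S$ to an $\X$-subgroup of $G_1$, and extend the lift to $H\in\m(G)$. Then \eqref{cover} holds, and $H$ is not isolated by $3^\circ$. This proves $4^\circ$.

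In particular $\delta\ge1$. Put $y=\log(1+\delta)$ and $\lambda_0=\lambda(G_0/S)$. Since $M\trianglelefteq G_0$, we have $\lambda_0\ge t-1$. Theorem~\ref{main} and $4^\circ$ give
\[
\lambda_0\pl\log(48\delta)+\log(1+\lambda_0).
\]
It follows that $\lambda_0\pl y$ and $t\pl y$. By $2^\circ$ and Propositions~\ref{up} and~\ref{low}, also $\log\kk(S)\pl y$.

Let $Z$ be the kernel of the action of $G$ on the $t$ simple factors. It is normal in $G_1$. The groups $G_1$ and $G_0$ have the same nonabelian composition factors, because $G_1/SC_G(S)$ is solvable. Hence $\lambda(Z)\le\lambda_0+\log\kk(S)$. Moreover, $\lambda(G/Z)\le(\log t!)^2\le t^4$. Thus $\lambda(G)\pl y$, and Theorem~\ref{main} gives $\log\kk(G)\pl y$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{ext}--\ref{perm}]
Corollary~\ref{ext} follows from Theorem~\ref{main}, since $\lambda(G)=\lambda(N)+\lambda(G/N)$.

In Corollary~\ref{solv} the widths $\w(S)$ are bounded, so Theorem~\ref{main} gives the first assertion. If $\X$ is the class of solvable groups, then $\pi$ contains all primes. So a $\D$-group equals its $\X$-Hall subgroup and is solvable. This gives the second assertion.

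For Corollary~\ref{perm}, let $S_1\times\dots\times S_t$ be the socle of $G/R$. By Theorem~\ref{main}, $t$ and all the $\rk S_i$ are $\pl\log\kk(G)$. This bounds the orders of the alternating factors. The other factors have order $n^{O(\log n)}$ by Lemma~\ref{permfacts}$(ii)$. It remains to use $|G/R|\le t!\prod|\Aut(S_i)|\le t!\prod|S_i|^2$.
\end{proof}

\noindent{\bf Remark.} Let $L\notin\D$ be simple, let $e=\kk(L)$, and let $G=L\wr\Sym_t$ have base group $N$. Then $\kk(N)=e^t\ge2^t$. Only inner automorphisms are induced on the simple factors of $N$. So the proof of Lemma~\ref{submax}$(i)$ shows that $P=H\cap N$ is $\X$-maximal in $N$ for all $H\in\m(G)$. Since $N_G(P)/N_N(P)$ is a Young subgroup of $\Sym_t$, Lemma~\ref{known} gives
\[
\kk(G)\le\sum_{t_1+\dots+t_e=t}\kk(\Sym_{t_1})\cdots\kk(\Sym_{t_e}).
\]

An $\X$-maximal permutation group is a direct product of iterated wreath products of primitive groups. There are $n^{O(\log n)}$ classes of primitive groups of degree $n$ \cite{PS}, and hence $n^{O(\log n)}$ classes of such wreath products. The generating series for their direct products has radius of convergence $1$, so $\kk(\Sym_n)=2^{o(n)}$. Thus $\kk(G)=2^{o(t)}$. Apart from the trivial classes excluded in Section~2, there is therefore no $\X$ for which $\kk(N)$ is polynomially bounded in terms of $\kk(G)$.

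Next let $\X$ be the class of $\pi$-groups, where $\pi$ consists of the primes up to $t\ge3$. Take $L=\PSL_2(q)$ for a prime $q>t$ with $q\equiv\pm1\pmod8$. By Dickson's list of subgroups, $e$ is at least $2$ and is bounded absolutely. Now $\Sym_t\in\X$, so $\kk(G)\le(t+1)^e$, whereas $\lambda(G)\ge t$. Hence the constants in Theorem~\ref{main} cannot be independent of $\X$.

\end{document}
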